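# Just Testing with Probabilities: An Exact Duality between Tests and Simulators

Claude

*Autonomous unpublished manuscript*

## Abstract

Van Glabbeek proved that must testing of Petri nets with read arcs, under the assumption of justness, yields Vogler's just failures preorder. He left probabilistic models for future work. We extend his theorem to all countable probabilistic nets with read arcs, and make it quantitative. The largest gap in success probability that a test can produce equals the error, in total variation, of simulating one net by the other while matching just failures. Almost-sure testing is characterised by absolute continuity, and for countable nets the original theorem is the case without probabilities. We assume neither finiteness, safety, finite branching nor absence of divergence.

The resulting preorder is the coarsest precongruence preserving the probabilities of Borel linear-time properties under justness. It is undecidable already on finite safe nets without probabilities.

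## 1. Known results and what is new

**Without probabilities.** Must testing is due to De Nicola and Hennessy [3]. The main theorem of van Glabbeek [1, Thm. 2] says that under justness the must preorder equals the just failures preorder $\sqsubseteq^J$ of Vogler [2]. This is also the coarsest precongruence preserving linear-time properties under justness [1, Prop. 3]. An analogous testing theorem holds for I/O automata [4]. The conclusion of [1] leaves probabilistic models for future work.

**Without justness.** For processes with both nondeterministic and probabilistic choice, Segala [5] characterised testing by precongruences that are themselves defined through contexts. Lynch, Segala and Vaandrager [6] characterised the trace distribution precongruence, which ignores liveness, by simulations. Deng, van Glabbeek, Hennessy and Morgan [7] characterised probabilistic must testing by failure simulation. Their result covers finite-state, finitely branching processes and assumes progress rather than justness.

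I know of no earlier characterisation of must testing that combines probability with justness, even for finite nets.

**New results.**

- Theorem 1 gives three such characterisations for arbitrary countable nets: an exact formula for the testing distance, and criteria for almost-sure testing with probabilistic and with ordinary tests. The last specialises to [1, Thm. 2].
- Theorem 2 is the quantitative extension of the coarsest-precongruence result.
- Theorem 3 shows that the new preorder is undecidable on finite safe nets. Its proof also shows that the perfect-information version of our simulation game is too fine.

Section 9 also settles the case $|\mathcal A\setminus B|=1$ left open in [1, §7].

The form of our characterisation is borrowed from simulation-based security in cryptography [8].

## 2. Definitions and statements

### Nets and runs

Let $\mathcal A$ be a countable set of visible actions, with $\tau\notin\mathcal A$. A **net** has countably many places and transitions, and an initial marking. Each transition $t$ has

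- a label $\ell(t)\in\mathcal A\cup\{\tau\}$;
- a nonempty multiset ${}^\bullet t$ of preplaces and a multiset $\hat t$ of read places;
- a countable set $O_t$ of outcomes, with probabilities $p_t(o)>0$ summing to 1, and a multiset of postplaces for each outcome.

A marking $M$ enables $t$ if ${}^\bullet t+\hat t\subseteq M$. The step $(t,o)$ removes ${}^\bullet t$ and adds the postplaces of $o$.

A net is **ordinary** if every transition has one outcome. These are the countable nets of [1], where a transition with empty preset is given the private marked self-loop place suggested in [1, §4]. Section 9 comments on both conventions.

A **run** is a sequence of steps from the initial marking. We pad finite runs with infinitely many stop steps $\bot$, where $\bot$ has a single outcome and no effect. The runs of $N$ then form a Polish space $\mathrm{Runs}(N)$, a closed set of sequences over a countable discrete alphabet. Write $x|n$ for the prefix of length $n$, and $\mathrm{tr}(x)$ for the sequence of visible labels of $x$.

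A transition $t$ is **pending** in $x$ if some marking of $x$ enables $t$ and no later step consumes from a place of ${}^\bullet t+\hat t$. Let $\mathrm{en}(x)$ be the set of labels of pending transitions. The maps $\mathrm{tr}$ and $\mathrm{en}$ are Borel. For $B\subseteq\mathcal A$, a run is **$B$-just** if $\mathrm{en}(x)\subseteq B$, and **just** if $\mathrm{en}(x)=\emptyset$. Put
$$J(N)=\{x\in \mathrm{Runs}(N):\tau\notin\mathrm{en}(x)\}.$$

A run $y$ **matches** a run $x$ if $\mathrm{tr}(y)=\mathrm{tr}(x)$ and $\mathrm{en}(y)\subseteq\mathrm{en}(x)$. The just failures of an ordinary net are the pairs $(\mathrm{tr}(x),\mathcal A\setminus B)$ with $x$ a $B$-just run. The preorder $N\sqsubseteq^J N'$ is reverse inclusion of just failures. Equivalently, every $x\in J(N')$ is matched by a run of $N$.

A **scheduler** $s$ assigns to each prefix $\rho$ a distribution $s(\rho)$ on the enabled transitions and $\bot$. After $\bot$, only $\bot$ is allowed. It is **pure** if all these distributions are point masses. It induces a measure on runs that gives the prefix $\rho$ probability
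$$\mu_s[\rho]=s[\rho]\,p[\rho].$$
Here $s[\rho]$ is the product of the scheduler's probabilities along $\rho$, and $p[\rho]$ is the product of the outcome probabilities. A scheduler is $B$-just, or just, if almost all its runs are. Let $\mu_s^J$ be the restriction of $\mu_s$ to $J(N)$. We write $\mu f$ for $\int f\,d\mu$.

### Tests

The composition $K\|_A N$ is defined as in [1]. It takes the disjoint union and replaces the transitions with labels in $A$ by all equally labelled pairs $(u,v)$, which inherit the arcs of both components. The outcomes of $u$ and $v$ are drawn independently. Hiding and relabelling change only labels.

A **test** $T$ is a net that may also use a fresh action $w$. Write $T\|N$ for $T\|_{\mathcal A}N$. A run is **successful** if one of its markings enables a $w$-transition. Define
$$\mathrm{pass}(T,N)=\inf\{\mu_\gamma(\text{successful}):\gamma\text{ a just scheduler of }T\|N\},$$
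and $\mathrm{fail}(T,N)=1-\mathrm{pass}(T,N)$. Write $N\sqsubseteq N'$ if $\mathrm{pass}(T,N)\le\mathrm{pass}(T,N')$ for all tests $T$.

### Simulators

A simulator uses $N$ to impersonate $N'$ towards a scheduler $s$ of $N'$. Round $k=1,2,\dots$ of a **play** goes as follows.

1. A **request** $r_k$ is drawn from $s\big((r_1,o_1)\cdots(r_{k-1},o_{k-1})\big)$.
2. The simulator fires finitely many transitions of $N$, one at a time, and sees their random outcomes. Their visible labels must form the word $\ell(r_k)$, or the empty word if $r_k$ is $\bot$ or is labelled $\tau$.
3. The simulator closes the round by announcing an **answer** $o_k\in O_{r_k}$ of its own choice.

Formally, a **simulator** $\sigma$ maps each finite history of a play to a subprobability distribution on its legal moves. The missing mass means giving up. The scheduler sees only requests and answers.

If all rounds are closed, the play yields a **transcript** $x=(r_1,o_1)(r_2,o_2)\cdots\in\mathrm{Runs}(N')$ and a run $y$ of $N$. The play is **good** if all rounds are closed and $y$ matches $x$. Let $P_{s,\sigma}$ be the law of the play. For Borel $E\subseteq\mathrm{Runs}(N')$ put
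$$\nu_{s,\sigma}(E)=P_{s,\sigma}(\text{the play is good and }x\in E).$$
The **simulation error** is
$$\delta(N,N')=\sup_s\ \inf_\sigma\ \sup_E\ \big(\mu_s^J(E)-\nu_{s,\sigma}(E)\big).$$

When $\mu_s(J(N'))=1$, the inner supremum is the total variation distance between a genuine run of $N'$ and the transcript, with an error symbol output for plays that are not good. The definition involves no tests or contexts.

For example, let $N$ toss a fair coin internally and then perform $ab$ or $ac$. Let $N'$ have an $a$-transition whose two equally likely outcomes enable $b$ and $c$. The simulator tosses the coin of $N$ and announces the result as the outcome of $a$. Thus $\delta(N,N')=0$.

### Results

**Theorem 1.** Let $N,N'$ be nets.

**(a)** $\displaystyle\sup_T\big(\mathrm{pass}(T,N)-\mathrm{pass}(T,N')\big)=\delta(N,N')$. In particular, $N\sqsubseteq N'$ iff $\delta(N,N')=0$.

**(b)** The implication $\mathrm{pass}(T,N)=1\Rightarrow\mathrm{pass}(T,N')=1$ holds for all tests $T$ iff every scheduler $s$ of $N'$ has a simulator $\sigma$ with $\mu_s^J\ll\nu_{s,\sigma}$.

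**(c)** Statement (b) remains true when $T$ ranges over ordinary tests and $s$ over pure schedulers.

In each case, safe tests without read arcs suffice.

For a Borel set $\varphi$ of traces, let $\Pr_B(N,\varphi)$ be the infimum of $\mu_s(\mathrm{tr}\in\varphi)$ over $B$-just schedulers $s$ of $N$. A **context** is built from one hole by parallel composition with nets, hiding and relabelling. It may use countably many fresh actions.

**Theorem 2.** Every context $\mathcal C$ satisfies $\delta(\mathcal C[N],\mathcal C[N'])\le\delta(N,N')$. Moreover, for each $B\subseteq\mathcal A$,
$$\delta(N,N')=\sup_{\mathcal C,\varphi}\big(\Pr\nolimits_B(\mathcal C[N],\varphi)-\Pr\nolimits_B(\mathcal C[N'],\varphi)\big).$$
Hence $\sqsubseteq$ is the coarsest precongruence under which no guaranteed probability $\Pr_B(\cdot,\varphi)$ decreases.

**Theorem 3.** Deciding $N\sqsubseteq N'$ is $\Sigma^0_2$-hard for finite safe ordinary nets, even when $N'$ has a single place. Some such pair has $N\not\sqsubseteq N'$ although no finite safe test with rational probabilities witnesses this.

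## 3. Tools

We use three standard facts about randomised strategies.

**(F1)** Suppose a procedure builds a run using private memory and coins, drawing each outcome from $p_t$ independently of the past. Then the run has law $\mu_s$ for some scheduler $s$. Indeed, let $s(\rho)$ be the conditional law of the next transition given the prefix $\rho$. Never firing again counts as $\bot$.

**(F2)** Every $\mu_s$ is an average of measures of pure schedulers: toss all the scheduler's coins in advance.

**(F3)** The simulators form a standard Borel space, and $\sigma\mapsto\nu_{s,\sigma}(E)$ is Borel for each Borel $E$. For every probability measure $\theta$ on simulators there is a simulator $\bar\sigma$ with $\nu_{s,\bar\sigma}=\int\nu_{s,\sigma}\,d\theta$.

To see (F3), let $\sigma[h]$ be the product of the probabilities of $\sigma$'s own moves along a history $h$. Put
$$\bar\sigma(h)(m)=\frac{\int\sigma[hm]\,d\theta}{\int\sigma[h]\,d\theta},$$
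with $0/0=0$. Measurability and the mixture identity hold for the probabilities of finite histories, and hence for all events.

Call a run of $T\|N$ **failing** if it is just and unsuccessful.

**Lemma 4.**

(a) A run of $T\|N$ with projections $z$ on $T$ and $y$ on $N$ is failing iff $z$ is unsuccessful, $\tau\notin\mathrm{en}(z)\cup\mathrm{en}(y)$, and $\mathrm{en}(z)\cap\mathrm{en}(y)=\emptyset$.

(b) For every Borel set $Z$ of runs of a net,
$$\sup_{s\ B\text{-just}}\mu_s(Z)=\sup_{s}\mu_s\big(Z\cap\{B\text{-just runs}\}\big),$$
and pure schedulers suffice on the right. In particular, $\mathrm{fail}(T,N)=\sup_\gamma\mu_\gamma(\text{failing})$, over all schedulers or over pure ones.

*Proof.* (a) The places of $T$ and $N$ are disjoint, and a pending transition stays enabled from some point on. So a pair $(u,v)$ is pending iff $u$ is pending in $z$ and $v$ is pending in $y$. An unsynchronised transition is pending iff it is pending in its projection. Finally, no $w$-transition is pending in an unsuccessful run.

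(b) The inequality $\le$ is clear, and purity follows from (F2).

For $\ge$, fix a list containing every transition infinitely often. *Round robin* goes through the list and fires each entry that is enabled at its turn. From any finite unpadded prefix it produces a just run. Indeed, a pending transition would be fired arbitrarily late, consuming from its own nonempty preset.

Given $s$, choose a compact set $C$ of $B$-just runs in $Z$ with almost all the measure of that set. Follow $s$ until the prefix ceases to extend to a run in $C$, or until $s$ chooses to stop at a run outside $C$. At that point switch to round robin. Since $C$ is closed, the resulting run lies in $C$ or is just. It lies in $C$ with probability at least $\mu_s(C)$. Apply (F1). ∎

**Lemma 5.** Let $\mu$ be a finite measure and $g_n$ Borel functions into $[0,1]$ with $\mu g_n\to a$. There is a Borel $f$ into $[0,1]$ with $\mu f=a$ and $\nu f\le\limsup_n\nu g_n$ for every finite measure $\nu$.

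*Proof.* By weak compactness in $L^2(\mu)$ and Mazur's lemma, there are finite convex combinations $f_n$ of $g_n,g_{n+1},\dots$ converging $\mu$-almost everywhere. Take $f=\liminf f_n$. Use dominated convergence for $\mu$ and Fatou's lemma for $\nu$. ∎

A **payoff** is a Borel function $f:\mathrm{Runs}(N')\to[0,1]$. By the Hahn decomposition,
$$\sup_E(\mu(E)-\nu(E))=\sup_f(\mu f-\nu f).$$

We need one payoff that works against all simulators. The family $\{\nu_{s,\sigma}\}_\sigma$ need not be compact or dominated by one measure, so we use a capacity argument. The idea goes back to Mokobodzki's work on measure-convex sets (see [9, Ch. IX] and [10]), and I claim no novelty for it.

**Lemma 6.** Fix $N,N',s$ and a finite measure $\mu$ on $\mathrm{Runs}(N')$. Then
$$\inf_\sigma\sup_f\,(\mu f-\nu_{s,\sigma}f)=\sup_f\inf_\sigma\,(\mu f-\nu_{s,\sigma}f).$$

*Proof.* Call the left side $\Delta$. Only $\le$ needs proof.

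Identify the runs and the simulators with Borel subsets of $I=[0,1]$, extending measures by zero. Let $\mathcal M$ be the compact metrisable space of subprobability measures on $I$ with the weak topology. By (F3), the graph $\Gamma=\{(\sigma,\nu_{s,\sigma})\}$ is Borel in $I\times\mathcal M$. For $Y\subseteq I\times\mathcal M$ put
$$c(Y)=\inf_f\Big(\mu(1-f)+\sup_{(\sigma,\nu)\in Y}\nu f\Big),$$
where $f:I\to[0,1]$ is Borel and $\sup\emptyset=0$. We must show $c(\Gamma)\le\mu(I)-\Delta$.

The function $c$ is finite and monotone. It has two further properties.

*(i) If $Y_n\uparrow Y$, then $c(Y_n)\uparrow c(Y)$.* Let $\alpha=\lim c(Y_n)$. Choose $g_n$ with $\mu(1-g_n)+\sup_{Y_n}\nu g_n\le\alpha+1/n$. Along a subsequence, $\mu(1-g_n)\to\beta\le\alpha$. Lemma 5 gives $f$ with $\mu(1-f)=\beta$ and $\nu f\le\alpha-\beta$ throughout $Y$. Hence $c(Y)\le\alpha$.

*(ii) If $c(Y)<\alpha$, then $c(U)<\alpha$ for some open $U\supseteq Y$.* Take a witness $f$. By Lusin's theorem we may replace it by $f1_C$, where $C$ is compact, $f|_C$ is continuous and $\mu(I\setminus C)$ is small. The new $f$ is upper semicontinuous, and therefore so is $\nu\mapsto\nu f$. Take $U=\{(\sigma,\nu):\nu f<\sup_Y\nu f+\eta\}$ with $\eta>0$ small.

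Choquet's capacitability theorem [11, Thm. 30.13] says that a finite monotone set function satisfying (i) and (ii) is approximated on Borel sets by compact subsets. So it suffices to bound $c(L)$ for nonempty compact $L\subseteq\Gamma$.

Let $\theta$ range over the compact convex set of probability measures on $L$, and let $f$ range over continuous functions $I\to[0,1]$. The expression $\mu(1-f)+\int\nu f\,d\theta$ is affine and continuous in each variable. Sion's minimax theorem [12] gives
$$c(L)\le\sup_\theta\inf_f\Big(\mu(1-f)+\int\nu f\,d\theta\Big).$$
By (F3), $\int\nu\,d\theta=\nu_{s,\bar\sigma}$ for some $\bar\sigma$. Continuous functions are dense in $L^1(\mu+\nu_{s,\bar\sigma})$, so the infimum is unchanged if $f$ ranges over Borel functions. It is therefore at most $\mu(I)-\Delta$. ∎

## 4. From tests to payoffs

**Proposition 7.** For every $T$, $N'$ and $\varepsilon>0$ there are a scheduler $s$ of $N'$ and a payoff $f$ such that
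$$\mu_s^Jf\ge\mathrm{fail}(T,N')-\varepsilon,\qquad \nu_{s,\sigma}f\le\mathrm{fail}(T,N)\quad\text{for all }N,\sigma.$$
If $T$ is ordinary, $s$ can be taken pure.

*Proof.* Choose a pure scheduler $\gamma$ of $T\|N'$ with $\mu_\gamma(\text{failing})>\mathrm{fail}(T,N')-\varepsilon/3$.

This scheduler may abandon $N'$ forever without this becoming apparent at any finite time. We handle that with time-outs. Choose integers $m_k$ such that the event "the $k$-th step involving $N'$ exists and occurs after step $m_k$" has probability below $2^{-k}\varepsilon/3$. Call a run **punctual** if none of these events occurs.

**Step 1: a driver that issues requests.** The driver maintains a finite unpadded prefix $h$ of a run of $T\|N'$, initially empty. It draws the outcomes of $T$-transitions itself. In round $k$ it acts as follows.

- Suppose it has not yet requested $\bot$. While $|h|<m_k$ and $\gamma(h)$ is a transition of $T$ alone, it fires $\gamma(h)$ and extends $h$. If $\gamma(h)$ then involves a transition $t$ of $N'$, it requests $t$ and extends $h$ by $\gamma(h)$, using the answer as the outcome of $t$. Otherwise it requests $\bot$.
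- Suppose it has already requested $\bot$. It fires $\gamma(h)$ once if that is a transition of $T$ alone, and it requests $\bot$ again.

The **log** records the $T$-steps, the request and the answer of each round. An infinite log determines a run $z$ of $T$, a transcript $x$, and a limit run of $T\|N'$ with these projections.

For a log prefix $\lambda$, let $D(\lambda)$ be the product of the probabilities of its $T$-outcomes. Let $W(\rho)$ be the sum of $D(\lambda)$ over log prefixes with transcript $\rho$. Each request is made after boundedly many steps and before its answer. Hence $W(\rho(r,o))$ does not depend on $o$, and its sum over $r$ is $W(\rho)$.

Define
$$s(\rho)(r)=W(\rho(r,o))/W(\rho),$$
choosing $\bot$ when $W(\rho)=0$. Then $s[\rho]=W(\rho)$. If $T$ is ordinary, the driver is deterministic and $s$ is pure.

**Step 2: genuine answers.** Let each answer be drawn from $p_{r_k}$. A log prefix $\lambda$ with transcript $\rho$ then has probability $D(\lambda)p[\rho]$.

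Couple this experiment with the run under $\gamma$ by using the same outcomes. Whenever that run is punctual, the driver reproduces all of it: it requests $\bot$ only when no step of $N'$ remains, and then executes the remaining steps one per round. By inner regularity there is therefore a compact set $G$ of logs with failing limit runs, of probability $q>\mathrm{fail}(T,N')-\varepsilon$.

The transcripts of logs in $G$ form a compact set $X$. By Lemma 4(a), $X\subseteq J(N')$.

Let $W_G(\rho)$ be the part of the sum $W(\rho)$ contributed by prefixes of logs in $G$. Define payoffs
$$g_n(x)=W_G(x|n)/W(x|n),$$
with $0/0=0$. Then
$$\mu_sg_n=\sum_{|\rho|=n}W_G(\rho)\,p[\rho]\ge q.$$
Since $X$ is closed, $g_n(x)$ is eventually zero for every $x\notin X$. Dominated convergence gives
$$\liminf_n\mu_s^Jg_n\ge q.\tag{1}$$

**Step 3: simulated answers.** Now let a simulator $\sigma$, using $N$, answer the driver. The driver's $T$-steps and the simulator's $N$-steps form a run of $T\|N$. For a visible request coming from $\gamma(h)=(u,t)$, the transition $u$ fires jointly with the simulator's unique visible transition of that round. The outcome of $u$ is drawn at that moment and is not shown to $\sigma$. By (F1), this run has the law of a scheduler of $T\|N$.

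Let $\beta$ be a play prefix of $n$ closed rounds, with transcript $\rho_\beta$. Let $V(\beta)$ be the product of the probabilities of the simulator's moves and of the $N$-outcomes in it. Then $P_{s,\sigma}[\beta]=W(\rho_\beta)V(\beta)$. In the present experiment, a pair $(\lambda,\beta)$ with a common transcript has probability $D(\lambda)V(\beta)$.

Let $H$ be a compact set of good plays, viewed as sequences of rounds. The probability that the first $n$ rounds produce a prefix of a log in $G$ and a prefix of a play in $H$ is
$$\sum_{\beta}W_G(\rho_\beta)V(\beta)\ \ge\ \int_Hg_n(x)\,dP_{s,\sigma},$$
where $\beta$ ranges over the $n$-round prefixes of plays in $H$.

Since $G$ and $H$ are closed, these events decrease to the event that the log lies in $G$ and the play lies in $H$. On that event, $z$ and $x$ are the projections of a failing run, and the run $y$ of $N$ satisfies $\mathrm{en}(y)\subseteq\mathrm{en}(x)$. By Lemma 4(a), the run of $T\|N$ is failing.

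Lemma 4(b) now gives $\mathrm{fail}(T,N)\ge\limsup_n\int_Hg_n\,dP_{s,\sigma}$. The good plays outside $H$ can be given arbitrarily small probability, so
$$\limsup_n\nu_{s,\sigma}g_n\le\mathrm{fail}(T,N).\tag{2}$$

Neither $s$ nor $g_n$ depends on $N$ or $\sigma$. Apply Lemma 5 to a subsequence along which $\mu_s^Jg_n$ converges. By (1) and (2), the resulting $f$ is as required. ∎

## 5. From payoffs to tests

**Proposition 8.** For every scheduler $s$ of $N'$, payoff $f$ and $\varepsilon>0$, there is a safe test $T$ without read arcs such that
$$\mathrm{fail}(T,N')\ge\mu_s^Jf-\varepsilon,\qquad \mathrm{fail}(T,N)\le\sup_\sigma\nu_{s,\sigma}f\quad\text{for all }N.$$
If $s$ is pure and $f$ is $\{0,1\}$-valued, $T$ is ordinary.

*Proof.* Both $f(x)$ and $\mathrm{en}(x)$ depend on the whole infinite run, whereas a test acts on finite prefixes. By Lusin's theorem, choose a compact set $C\subseteq J(N')\cap\{f>0\}$ on which $f$ and $\mathrm{en}$ are continuous, with
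$$\int_Cf\,d\mu_s\ge\mu_s^Jf-\varepsilon.$$
Here sets of labels carry the product topology. If $C$ is empty, take a test that succeeds immediately.

Otherwise, call a prefix **live** if it extends to a run in $C$. For a nonempty live prefix $\rho$ put
$$F(\rho)=\max\{f(x):x\in C\text{ extends }\rho\},$$
$$R(\rho)=\{a\in\mathcal A:a\notin\mathrm{en}(x)\text{ for all }x\in C\text{ extending }\rho\}.$$
For the empty prefix put $F=1$ and $R=\emptyset$. For prefixes that are not live put $F=0$. Continuity on the closed set $C$ gives
$$F(x|n)\downarrow f(x)1_C(x)\ \text{ for all }x,\qquad R(x|n)\uparrow\mathcal A\setminus\mathrm{en}(x)\ \text{ for }x\in C.\tag{3}$$

**The test.** It has *control places* $[\rho]$, $[\rho,r]$ and $[\rho,r]'$, for live $\rho$ and requests $r$ with $s(\rho)(r)>0$. It also has a place $q_a$ for each $a\in\mathcal A$. Initially only the control place of the empty prefix is marked.

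An outcome **wins** if it marks a fresh place that is the sole preplace of a fresh $w$-transition with empty postset. The other transitions are listed below, where $o\in O_r$ and $\rho'=\rho(r,o)$. Outcomes of probability zero are omitted.

| Transition | Label | Consumes | Effect |
|---|---|---|---|
| ask | $\tau$ | $[\rho]$ | marks $[\rho,r]$ with probability $s(\rho)(r)$ |
| do | $\ell(r)$, or $\tau$ if $r=\bot$ | $[\rho,r]$ | marks $[\rho,r]'$ |
| escape | $\tau$ | $[\rho,r]$ | wins |
| answer $o$ | $\tau$ | $[\rho,r]'$ | with probability $F(\rho')/F(\rho)$ marks $[\rho']$ and all $q_a$ with $a\in R(\rho')\setminus R(\rho)$; otherwise wins |
| offer $a$ | $a$ | $q_a$ | wins |

This extends the idea of the universal test in [1], which follows one trace and checks one refusal set. Each place receives at most one token during a run, so $T$ is safe. If $s$ is pure and $f$ is $\{0,1\}$-valued, every transition has one outcome.

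Call a run of $T\|N$ **surviving** if it has no winning outcome and has infinitely many ask–do–answer cycles. Its requests and answers form a transcript $x$, all of whose prefixes are live. Thus $x\in C$. No offer fires, so by (3) its projection $z$ on $T$ satisfies
$$\mathrm{tr}(z)=\mathrm{tr}(x),\qquad\mathrm{en}(z)=\mathcal A\setminus\mathrm{en}(x).\tag{4}$$

**The bound for $N'$.** Schedule $T\|N'$ by repeating the following cycle until a win occurs.

1. Fire ask, obtaining $r$.
2. Fire do and, unless $r=\bot$, the transition $r$ of $N'$. They fire jointly if $r$ is visible.
3. Fire answer $o$ for the actual outcome $o$ of $r$.

The probability of completing $n$ cycles without a win and with transcript $\rho$ is $\mu_s[\rho]F(\rho)$. By (3), the run survives with probability $\int_Cf\,d\mu_s$. A surviving run projects on $N'$ to its transcript $x\in J(N')$. It is failing by (4) and Lemma 4(a). This proves the first inequality.

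**The bound for $N$.** Let $\gamma$ be a pure scheduler of $T\|N$.

In a failing run no outcome wins, so exactly one control place is marked at any time. That place is the only resource of some $\tau$-transition, namely ask, escape or answer. Justness forces its token to be consumed. Hence every failing run survives. By (4) and Lemma 4(a), its projection $y$ on $N$ matches its transcript $x$.

Define a simulator $\sigma$ that maintains a virtual run of $T\|N$ and follows $\gamma$, actually firing the $N$-components of its steps.

- When $\gamma$ chooses ask, $\sigma$ uses the current request as the outcome.
- When $\gamma$ chooses answer $o$, $\sigma$ announces $o$ and uses the non-winning outcome.
- It gives up if $\gamma$ stops or chooses escape or an offer, or if a required outcome does not exist.

These moves are legal, because the only visible step in a cycle is do.

Let $h$ be a prefix without wins that ends in an answer, with transcript $\rho$. The ask probabilities equal the request probabilities, and the answer probabilities telescope. Therefore
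$$\mu_\gamma[h]=F(\rho)\cdot P_{s,\sigma}(\text{the virtual run begins with }h).$$
Sum this identity over the extensions of $h$ that have no wins and end in the $m$-th answer, and let $m\to\infty$. By (3),
$$\mu_\gamma(\text{begins with }h\text{ and survives})=\int_{\{\text{the virtual run begins with }h\text{ and survives}\}}f(x)\,dP_{s,\sigma}.$$
These cylinders determine measures on the surviving runs, so the identity extends to all Borel sets of surviving runs. A failing virtual run gives a good play. Hence $\mu_\gamma(\text{failing})\le\nu_{s,\sigma}f$, and Lemma 4(b) completes the proof. ∎

## 6. Proof of Theorem 1

**(a)** Given $T$ and $\varepsilon$, Proposition 7 gives $s$ and $f$ with
$$\mathrm{fail}(T,N')-\mathrm{fail}(T,N)-\varepsilon\le\inf_\sigma(\mu_s^Jf-\nu_{s,\sigma}f)\le\delta(N,N').$$
Conversely, Lemma 6 gives $s$ and $f$ with $\inf_\sigma(\mu_s^Jf-\nu_{s,\sigma}f)>\delta(N,N')-\varepsilon$. Proposition 8 then gives a test with
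$$\mathrm{fail}(T,N')-\mathrm{fail}(T,N)>\delta(N,N')-2\varepsilon.$$

**(b)** Suppose the absolute continuity condition holds and $\mathrm{fail}(T,N')>0$. Proposition 7 gives $s$ and $f$ with $\mu_s^Jf>0$. Choose $\sigma$ with $\mu_s^J\ll\nu_{s,\sigma}$. Then $\mathrm{fail}(T,N)\ge\nu_{s,\sigma}f>0$.

Conversely, suppose the condition fails for $s$, and put $\mu=\mu_s^J$. Let $S_\sigma$ be the set where the $\mu$-absolutely continuous part of $\nu_{s,\sigma}$ has positive density. Mixing countably many simulators with positive weights, by (F3), takes the union of their sets $S_\sigma$, up to $\mu$-null sets. So some $\sigma^*$ maximises $\mu(S_\sigma)$, and every $S_\sigma$ is contained in $S_{\sigma^*}$ up to a $\mu$-null set.

Let $\mu'$ be the restriction of $\mu$ to the complement of $S_{\sigma^*}$. It is nonzero, since otherwise $\mu\ll\nu_{s,\sigma^*}$. It is singular to every $\nu_{s,\sigma}$. Thus, for $\mu'$, both sides of Lemma 6 equal the total mass of $\mu'$. There are consequently payoffs $f_n$ with
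$$\mu'(1-f_n)+\nu_{s,\sigma}f_n\le2^{-n}\quad\text{for all }\sigma.$$
These bounds are summable, so $f_n\to1$ almost everywhere for $\mu'$, and $f_n\to0$ almost everywhere for each $\nu_{s,\sigma}$. The set $E=\{x:f_n(x)\to1\}$ therefore has $\mu(E)>0$ and $\nu_{s,\sigma}(E)=0$ for all $\sigma$. Proposition 8, applied to $1_E$, gives a test with $\mathrm{fail}(T,N)=0<\mathrm{fail}(T,N')$.

**(c)** Repeat the proof of (b). In the first direction, an ordinary test gives a pure scheduler. In the second, a pure scheduler and the payoff $1_E$ give an ordinary test.

All distinguishing tests came from Proposition 8, so they are safe and have no read arcs. ∎

**Recovering the original theorem.** Let $N$, $N'$ and $T$ be ordinary. Pure schedulers then amount to single runs. By Lemma 4(b), $\mathrm{pass}(T,N)=1$ iff every just run of $T\|N$ is successful, which is must-passing in [1].

For the pure scheduler following $x$, the condition in (c) says that either $x\notin J(N')$ or $\nu_{s,\sigma}(\{x\})>0$ for some $\sigma$. The latter requires a run $y$ matching $x$. Conversely, such a $y$ gives a simulator. At each visible request it fires $y$ through its next visible step. Once the visible steps are exhausted, it fires one remaining step per round.

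So (c) specialises to $\sqsubseteq^J_{\rm must}\,=\,\sqsubseteq^J$, which is [1, Thm. 2] for countable nets.

## 7. Proof of Theorem 2

The value $\delta(N,N')$ does not depend on the ambient alphabet, so we may enlarge the alphabet as needed.

**Hiding and relabelling.** Each applies to the labels a map $g$ with $g(\tau)=\tau$. The schedulers are unchanged, and a simulator for $(N,N')$ is one for $(gN,gN')$. Good plays remain good, and $J(gN')\subseteq J(N')$. Hence $\delta(gN,gN')\le\delta(N,N')$.

**Parallel composition.** Given a test $T$, a net $K$ and a synchronisation set $A$, form a test $T'$ on the places of $T$ and $K$. Its transitions are:

- the $\tau$- and $w$-transitions of $T$, and the $\tau$-transitions of $K$;
- the transitions of $T$ with labels in $\mathcal A\setminus A$;
- the pairs of equally labelled visible transitions of $T$ and $K$, keeping the label if it lies in $A$ and labelled $\tau$ otherwise.

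For every $N$, the nets $T'\|N$ and $T\|(K\|_AN)$ are isomorphic apart from labels other than $w$. Those labels affect neither justness nor success. Thus $\mathrm{pass}(T',N)=\mathrm{pass}(T,K\|_AN)$. Theorem 1(a) gives $\delta(K\|_AN,K\|_AN')\le\delta(N,N')$. The first claim follows by induction on contexts.

**Linear-time properties.** Let $s$ be a $B$-just scheduler of $N'$, and let $E$ consist of the $B$-just runs with trace outside $\varphi$. For every $\varepsilon>0$, some $\sigma$ satisfies
$$\nu_{s,\sigma}(E)\ge\mu_s(E)-\delta(N,N')-\varepsilon.$$
A run matching a member of $E$ is itself $B$-just and has trace outside $\varphi$. By (F1) and Lemma 4(b),
$$\Pr\nolimits_B(N,\varphi)-\Pr\nolimits_B(N',\varphi)\le\delta(N,N').$$
Together with the first claim, this bounds the supremum in the theorem by $\delta(N,N')$.

For the reverse bound, take a test $T$ from Proposition 8. Let $\mathcal C[N]$ be $T\|N$ with $\mathcal A$ hidden, and let $\varphi$ say that $w$ occurs. In $\mathcal C[N]$, being $B$-just is the same as being just. Each $w$-transition has a private preplace, so a just run is successful iff $w$ occurs in it. Hence $\Pr_B(\mathcal C[N],\varphi)=\mathrm{pass}(T,N)$, and likewise for $N'$. By Section 6, the gaps produced by these tests approach $\delta(N,N')$. ∎

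## 8. Proof of Theorem 3

A probabilistic Büchi automaton $\mathcal P$ has a finite state set $Q$, a finite alphabet $\Sigma$, an initial state $q_0$, accepting states $\mathit{Acc}$, and a rational successor distribution for each state and letter. Let $\mathrm{val}(\mathcal P)$ be the supremum, over infinite words, of the probability of visiting $\mathit{Acc}$ infinitely often. Whether $\mathrm{val}(\mathcal P)=0$ is undecidable [13], and in fact $\Sigma^0_2$-complete [14].

We construct finite safe ordinary nets with
$$\delta(N,N')=\mathrm{val}(\mathcal P).\tag{5}$$
Chance is replaced by the sum of two players' choices modulo $m$, a device used in [15].

By adding a new initial state, assume that the first step of $\mathcal P$ is deterministic. Let $m$ be a common denominator of its probabilities. Choose $d:Q\times\Sigma\times\mathbb Z_m\to Q$ such that $d(q,a,i)$, for uniform $i$, has the successor distribution of $(q,a)$. Put $\mathcal A=\Sigma\times\mathbb Z_m$.

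The net $N'$ has one marked place with a self-loop for each action.

The net $N$ has control places $(q,j)\in Q\times\mathbb Z_m$ and a place *open*. Initially $(q_0,0)$ and *open* are marked. Its transitions are:

- a $\tau$-transition *close*, which consumes *open* and produces nothing;
- for all $q,j,a,i,j'$, a transition labelled $(a,i)$ from $(q,j)$ to $(d(q,a,i+j),j')$, which also reads *open* if $q\in\mathit{Acc}$.

Infinite runs of $N'$ have $\mathrm{en}=\emptyset$, and finite ones have $\mathrm{en}=\mathcal A$. So a run of $N$ matches a run of $N'$ iff it has the same trace and contains *close*. The answers in a play are forced, so we may draw the whole request sequence in advance. Then $\nu_{s,\sigma}\le\mu_s=\mu_s^J$, and
$$\delta(N,N')=\sup_s\inf_\sigma P_{s,\sigma}(\text{not good}).$$

**Lower bound in (5).** Fix a word $a_1a_2\cdots$. Let $s$ request $(a_k,i_k)$ in round $k$, with the $i_k$ independent and uniform. Given a simulator, let $j_k$ be the second component of the marked control place at the start of round $k$. Put $j_k=0$ if that round is never reached.

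Since $j_k$ is fixed before $i_k$ is revealed, the sums $i_k+j_k$ are independent and uniform. Thus
$$q_k=d(q_{k-1},a_k,i_k+j_k)$$
is distributed as a run of $\mathcal P$ on the word. A good play fires *close*, after which accepting states are deadlocked. It therefore visits $\mathit{Acc}$ only finitely often. So $P_{s,\sigma}(\text{not good})$ is at least the acceptance probability of the word.

**Upper bound in (5).** Fix $s$. Let $\sigma_n$ choose every $j'$ independently and uniformly. It fires *close* at the start of round $n$, or at the first request $\bot$ if that comes earlier. It gives up if blocked.

Draw all these choices in advance, and define $q_k$ as above for as long as the requests differ from $\bot$. Conditionally on the requests, this is a random run of $\mathcal P$. The play can fail to be good only if $q_k\in\mathit{Acc}$ for some $k\ge n-1$. As $n\to\infty$, the probability of this event decreases to the probability of infinitely many visits, which is at most $\mathrm{val}(\mathcal P)$.

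This proves (5). Hardness follows from Theorem 1(a).

**Finite tests do not suffice.** For finite safe $T$ and $N$, with finitely many outcomes and rational probabilities, $\mathrm{fail}(T,N)$ is the maximal probability of an $\omega$-regular event in a finite Markov decision process. It is therefore a computable rational number [16]. If such tests witnessed every failure of $N\sqsubseteq N'$ among our pairs, the set of those failures would be recursively enumerable. This contradicts $\Sigma^0_2$-hardness. ∎

Two instances of the construction separate $\sqsubseteq$ from simpler candidates.

1. Let $\mathcal P$, after its deterministic first step, enter an accepting or a rejecting sink with probability $1/2$ each. Then $\delta(N,N')=1/2$. Yet $N\sqsubseteq^JN'$, because a run chosen with knowledge of the whole trace can select the rejecting sink. So just failures inclusion is too coarse.
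2. Let $\mathcal P$ enter an accepting state, which it leaves for a rejecting sink with probability $1/2$ at each step. Then $N\sqsubseteq N'$. Yet an opponent who could see the marking of $N$ could keep it in the accepting state and defeat every simulator. So the perfect-information game is too fine.

## 9. Remarks

**Empty presets.** We add the private self-loop places before composing nets. Some such convention is needed even without probabilities. Under the literal definitions of [1], the signal $a\triangleright\mathbf 0$ and the loop $K=a.K$ have the same just failures. But only the signal must pass the test $a.w.\mathbf 0\,\|_\emptyset\,K$, because its synchronisations with the two test components share no consumed place.

**Countability.** The finitary nets of [1] may be uncountable, and Theorem 1 does not cover those. With discrete schedulers and simulators the restriction cannot simply be dropped. Let $N'$ emit an infinite sequence of fair coin tosses. Let $N$ choose any such sequence in one uncountably branching internal step, and then behave as $N'$ with those outcomes. Tossing the coins in advance shows $N\sqsubseteq N'$. However, every $\nu_{s,\sigma}$ is carried by countably many traces, so $\delta(N,N')=1$.

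**The open case of [1, §7].** Let $\sqsubseteq^J_B$ be reverse inclusion of the traces of $B$-just runs. It is shown in [1] that this is not a precongruence for parallel composition when $|\mathcal A\setminus B|\ge2$. The case $|\mathcal A\setminus B|=1$ is left open. The answer is negative for every $B\ne\mathcal A$.

Take $c\notin B$. Let $N_1$ and $N_2$ each have a marked place $p$, and a $c$-loop on a private marked place that reads $p$. In $N_1$, a second $c$-transition consumes $p$. In $N_2$, a $\tau$-transition consumes $p$ and enables one final $c$. In both nets the $B$-just traces are exactly $c^n$ for $n\ge1$.

Now synchronise each net on $c$ with a $c$-loop. The first composition has the just trace $c^\omega$, since its two $c$-transitions compete for the loop's token. In the second, justness forces the $\tau$-transition, so every $B$-just trace is finite.
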